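\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\uhr}{\upharpoonright}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Ans}{Ans}

\title{Weak subsets of random sets and of dense sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kjos-Hanssen and Liu showed that, given countably many co-c.e.\ sets of strings without computable bounded enumerations, every 1-random set has an infinite subset that computes a bounded enumeration of none of them. Such a subset can be made to compute no 1-random set.

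We remove the effectiveness hypothesis for all Schnorr random sets, and we replace bounded enumerations by arbitrary choices from finite sets. Kurtz randomness does not suffice for this.

We then dispense with randomness: every set of positive lower density has an infinite subset that computes no 1-random set. We also determine exactly which trees can be boundedly enumerated from all infinite subsets of some such set. It follows that, in contrast with the random case, effective Hausdorff dimension $1/2$ cannot always be avoided.
\end{abstract}

\maketitle

\section{Introduction}

An infinite subset of a set $A\subseteq\omega$ is a partial description of $A$: it names some members and says nothing about the rest. Such a description can still be computationally strong. If $A$ consists of the codes of the initial segments of $X$, then each infinite subset of $A$ computes $X$. One would like to know which properties of $A$ guarantee a weak subset, and in particular a subset from which no randomness can be extracted.

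Randomness of $A$ is one such property. Kjos-Hanssen \cite{K} proved that every Schnorr 2-random set has an infinite subset computing no 1-random set. Kjos-Hanssen and Liu \cite{KL}, building on \cite{Liu}, reached the same conclusion for 1-random sets, with a subset that computes no set of positive effective Hausdorff dimension. Monin and Patey \cite{MP} extended this to the partition generic sets, which include the Kurtz random sets. These two arguments use the fact that the compressible strings can be enumerated.

Density is another such property. Harrison-Trainor, Liu and Lutz \cite{HLL} proved that a set of positive lower density has an infinite subset avoiding any given nontrivial cone, and an infinite subset that is not of PA degree. A dense set need not be partition generic, even relative to an effective ideal, as Corollary \ref{cor-half} below reflects: the conclusion of \cite{KL,MP} about dimension fails for it.

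In this paper we strengthen the main theorem of \cite{KL} in both directions. To state it, recall that an \emph{$l$-enumeration} of $S\subseteq j^{<\omega}$ assigns to each $n$ a set of at most $l$ strings of length $n$, one of which is in $S$. A \emph{bounded enumeration} is an $l$-enumeration for some $l$. A set $A$ is \emph{effectively compressible} if $K(A\uhr f(n))\le f(n)-n$ for some computable $f$ and all $n$. Theorem 1.3 of \cite{KL} says that if $A$ is not effectively compressible, and $S^u$, $u\in\omega$, are co-c.e.\ sets without computable bounded enumerations, then some infinite $G\subseteq A$ computes a bounded enumeration of no $S^u$.

\begin{definition}
A \emph{finite problem} is a sequence $P=(P_n)_{n\in\omega}$ of finite subsets of $\omega$. A \emph{solution} is a function $f$ with $f(n)\in P_n$ for all $n$. The problem is \emph{co-c.e.}\ if the relation $v\in P_n$ is.
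\end{definition}

\begin{theorem}\label{th-random}
Let $P^u$, $u\in\omega$, be finite problems without computable solutions. Suppose that either
\begin{enumerate}
\item[(a)] $A$ is Schnorr random, or
\item[(b)] $A$ is Kurtz random and each $P^u$ is co-c.e.
\end{enumerate}
Then $A$ has an infinite subset that computes a solution of no $P^u$.
\end{theorem}

The new part is (a), in which the problems may depend on $A$ in any way. Part (b) is close to the results of \cite{KL,MP} and costs one more line of proof. It contains the theorem of \cite{KL}, because members of null $\Pi^0_1$ classes are effectively compressible. Finiteness is needed, as $P_n=A\cap[n,\infty)$ shows.

\begin{corollary}
Let $A$ be Schnorr random and let $S^u\subseteq j^{<\omega}$, $u\in\omega$, be arbitrary. There is an infinite $G\subseteq A$ such that, for all $u$ and $l$, if $S^u$ has a $G$-computable $l$-enumeration then it has a computable $l$-enumeration.
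\end{corollary}
\begin{proof}
For each $u$ and $l$, the $l$-enumerations of $S^u$ are the solutions of a finite problem.
\end{proof}

The next proposition shows that the co-c.e.\ hypothesis cannot simply be deleted from \cite{KL} or from (b). Indeed, a sufficiently Cohen generic set is hyperimmune and Kurtz random. It is also not effectively compressible: by counting, the condition $\exists n\,K(A\uhr f(n))>f(n)-n$ is dense for each $f$.

\begin{proposition}
If $A$ is hyperimmune, there is a set $S\subseteq2^{<\omega}$ without a computable bounded enumeration such that every infinite subset of $A$ computes a $1$-enumeration of $S$.
\end{proposition}
\begin{proof}
For $n\ge5$, let $F(n,s)$ be the union of those sets of at most $n$ strings that are output within $s$ steps by some $\varphi_e(n)$ with $e<n$. For $n<5$ let $F(n,s)=\emptyset$. Then $|F(n,s)|<2^n$. Let $p(n)$ be the least element of $A$ above $n$, and put $S=\bigcup_n\big(2^n\setminus F(n,p(n))\big)$.

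An infinite subset of $A$ computes a function $q\ge p$, and hence a string in $2^n\setminus F(n,q(n))\subseteq S$. On the other hand, $p$ infinitely often exceeds the running time of any total $\varphi_e$. So if the sets $\varphi_e(n)$ have bounded size, infinitely many of them miss $S$.
\end{proof}

We turn to sets of positive lower density, that is, sets $A$ with $\liminf_n|A\cap[0,n)|/n>0$.

\begin{theorem}\label{th-dense}
Every set of positive lower density has an infinite subset that computes no 1-random set.
\end{theorem}

Thus, for this conclusion, randomness of $A$ can be replaced by the law of large numbers. Since PA degrees compute 1-random sets, the theorem also strengthens the PA avoidance theorem of \cite{HLL}. Our proof covers a class of sets that contains the partition generic sets as well.

Upper density would not do. Divide $\omega$ computably into rapidly growing intervals $J_w$, $w\in2^{<\omega}$, and take the union of the $J_w$ over the initial segments $w$ of a 1-random set. This set has upper density $1$, and all its infinite subsets compute that 1-random set.

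Theorem \ref{th-dense} cannot be proved by avoiding bounded enumerations, which is the method of \cite{Liu,KL}. The next theorem describes exactly how far that method reaches for dense sets.

\begin{definition}
A \emph{sampler} for a tree $T\subseteq2^{<\omega}$ is a sequence of rational probability distributions $\pi_n$ on $2^n$ such that $\liminf_n\pi_n(T)>0$.
\end{definition}

\begin{theorem}\label{th-tree}
For an arbitrary infinite tree $T\subseteq2^{<\omega}$, the following are equivalent.
\begin{enumerate}
\item $T$ has a computable sampler.
\item There is a set of positive lower density all of whose infinite subsets compute a $1$-enumeration of $T$.
\item There is a set of positive lower density all of whose infinite subsets compute a bounded enumeration of $T$.
\end{enumerate}
\end{theorem}

By standard arguments, neither the tree of initial segments of a noncomputable set nor the tree of $\{0,1\}$-valued diagonally noncomputable strings has a computable sampler. So Theorem \ref{th-tree} is a common generalization of the two avoidance theorems of \cite{HLL}. In the other direction it gives the following.

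\begin{corollary}\label{cor-half}
There is a set of positive lower density all of whose infinite subsets compute a set of effective Hausdorff dimension at least $1/2$.
\end{corollary}
\begin{proof}
Let $L_i=2^{i^2}$ and $M_i=L_0+\dots+L_i$. Call $s\in2^{L_i}$ \emph{admissible} if $K(v)\ge|v|-i-2$ for every initial segment $v$ of $s$. By Kraft's inequality, the proportion of inadmissible strings in $2^{L_i}$ is at most $2^{-i-2}$. Let $T$ be the tree whose paths are the concatenations $s_0s_1\cdots$ of admissible strings $s_i\in2^{L_i}$. The uniform distributions form a sampler for $T$, so Theorem \ref{th-tree}(2) applies.

A $1$-enumeration of $T$ supplies an admissible $s_i$ for each $i$, and so computes a path $X=s_0s_1\cdots$. If $M_i\le n<M_{i+1}$, then from $X\uhr n$ we can read both $s_i$ and the first $n-M_i$ bits of $s_{i+1}$. Hence
\[
K(X\uhr n)\ge\max(L_i,n-M_i)-i-O(1)\ge\frac{n-M_{i-1}}2-i-O(1)=\frac n2-o(n).\qedhere
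\]
\end{proof}

We have not determined whether $1/2$ is the best constant here; see Question \ref{question}.

Section \ref{sec-cond} introduces the forcing conditions, and Section \ref{sec-frame} reduces each of the three theorems to one lemma. These lemmas are proved in Sections \ref{sec-random}--\ref{sec-tree}.

\subsection{Notation}
The letters $\sigma,\tau,\rho$ denote finite subsets of $\omega$, and $w,y$ denote binary strings. We write $\sigma<X$ if every element of $\sigma$ is below every element of $X$. If $\sigma<\tau$, then $\sigma\tau=\sigma\cup\tau$ is an \emph{end-extension} of $\sigma$.

For a Turing functional $\Psi$, the notation $\Psi^\rho(n){\downarrow}$ means that the computation halts within $\max\rho$ steps and makes no query above $\max\rho$. This persists under end-extension. If $\Psi$ is $\{0,1\}$-valued, $\Psi(\rho)$ is the longest string $w$ with $|w|\le\max\rho$ such that $\Psi^\rho(i){\downarrow}=w(i)$ for all $i<|w|$. The \emph{weight} of a set $W$ of strings is $\sum_{w\in W}2^{-|w|}$.

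A \emph{block sequence} is a sequence of nonempty finite sets $I_n$, given by canonical indices, with $\min I_n\ge n$. We then write $\mu_n(X)=|X\cap I_n|/|I_n|$. We use freely the fact that a projection of a $\Pi^0_1$ class in Cantor space is $\Pi^0_1$, uniformly. For background on randomness see \cite{DH}.

\section{Forcing conditions}\label{sec-cond}

Each theorem has its own conditions. Throughout, $A$ is the set in which $G$ is to be found.

\subsection{Bushy conditions}
For Theorem \ref{th-random} we use the bushy trees of \cite{AKLS}, which were first applied to subsets of random sets in \cite{K}. We let the branching depend on the node.

Put $\#\rho=1+\sum_{x\in\rho}2^x$; distinct finite sets receive distinct positive integers. A \emph{child} of $\rho$ is an end-extension of $\rho$ by one element.

\begin{definition}
Let $k\ge1$. A family $\mc B$ of finite sets is \emph{$k$-big above $\sigma$} if there is a finite tree with root $\sigma$ whose leaves are in $\mc B$, and in which every inner node $\rho$ has at least $k\cdot\#\rho$ children. The family is \emph{small above $\sigma$} if it fails to be $k$-big above $\sigma$ for some $k$.
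\end{definition}

The two usual properties hold.
\begin{itemize}
\item[(B1)] If $\mc B\cup\mc B'$ is $(k+k')$-big above $\sigma$, then $\mc B$ is $k$-big or $\mc B'$ is $k'$-big above $\sigma$. This follows by induction on the tree. In particular, finite unions of small families are small.
\item[(B2)] If $\mc B$ is not $k$-big above $\rho$, then it is $k$-big above fewer than $k\cdot\#\rho$ children of $\rho$.
\end{itemize}

A \emph{bushy condition} is a pair $(\sigma,\mc B)$ in which $\sigma\subseteq A$, and $\mc B$ is closed under end-extension and small above $\sigma$. To extend a condition, we end-extend $\sigma$ and enlarge $\mc B$. A set $G$ \emph{satisfies} $(\sigma,\mc B)$ if $\sigma$ is an initial segment of $G$ and no initial segment of $G$ is in $\mc B$.

\subsection{Large conditions}
A \emph{Mathias condition} is a pair $(\sigma,X)$ with $\sigma<X$, $X$ infinite, and $\sigma\cup X\subseteq A$. Its extensions are the conditions $(\sigma\tau,Y)$ with $\tau\cup Y\subseteq X$. A set $G$ \emph{satisfies} it if $\sigma\subseteq G\subseteq\sigma\cup X$. For Theorem \ref{th-dense} we require $X$ to be dense in a generic set of blocks.

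\begin{definition}
An \emph{effective ideal} is a $\Sigma^0_2$ class $\mc I\subseteq2^\omega$ that is closed under subsets and finite unions, contains all finite sets, and does not contain $\omega$. A set $D$ is \emph{generic over $\mc I$} if it belongs to no effective ideal $\mc J\supseteq\mc I$.
\end{definition}

This notion comes from \cite{MP}, where it is phrased in terms of the complementary classes. The sets generic over the ideal of finite sets are exactly the partition generic sets.

\begin{lemma}\label{lem-uf}
If $D$ is generic over $\mc I$, then $D$ belongs to an ultrafilter $\mc U$ each of whose members is generic over some effective ideal extending $\mc I$. In particular, $\mc U\cap\mc I=\emptyset$.
\end{lemma}
\begin{proof}
Call a set \emph{negligible} if it is generic over no effective ideal extending $\mc I$. Subsets of negligible sets are negligible. Let $E,E'$ be negligible and let $\mc J\supseteq\mc I$ be an effective ideal. There are effective ideals $\mc J''\supseteq\mc J'\supseteq\mc J$ with $E\in\mc J'$ and $E'\in\mc J''$, so $E\cup E'\in\mc J''$. Thus $E\cup E'$ is negligible. As $D$ is not negligible, some ultrafilter contains $D$ and no negligible set.
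\end{proof}

\begin{definition}
A set $X$ is \emph{$\delta$-large} if, for some computable block sequence, $\{n:\mu_n(X)\ge\delta\}$ is generic over some effective ideal. It is \emph{large} if it is $\delta$-large for some $\delta>0$. A \emph{large condition} is a Mathias condition $(\sigma,X)$ with $X$ large.
\end{definition}

Large sets are infinite, and remain large when finitely many elements are removed. Sets of positive lower density are large, by the blocks $I_n=[n,n^2]$. Partition generic sets are large, by the blocks $I_n=\{n\}$.

\subsection{Good conditions}
For Theorem \ref{th-tree}, fix an infinite tree $T$, and call a set $Z$ \emph{weak} if $T$ has no $Z$-computable sampler. We need the following result.

\begin{theorem}[Liu {\cite[Theorem 1.2]{Liu}}]\label{th-liu}
Let $Q\subseteq2^\omega$ be nonempty and closed. Suppose that the tree of initial segments of members of $Q$ has no $Z$-computable bounded enumeration. Then every set has an infinite subset or co-subset $H$ such that this tree has no $(Z\oplus H)$-computable bounded enumeration.
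\end{theorem}

\begin{lemma}\label{lem-pigeon}
If $Z$ is weak, then every finite coloring of $\omega$ has an infinite monochromatic set $H$ such that $Z\oplus H$ is weak.
\end{lemma}
\begin{proof}
By iteration, it suffices to treat two colors. List the $Z$-computable sequences of rational distributions $\pi_n$ on $2^n$, each infinitely often. Since $Z$ is weak, we can choose $n_1<n_2<\cdots$ so that the $i$th sequence has $\pi_{n_i}(T)<i^{-2}$. Put $c(n)=1/i$, where $i$ is least with $n\le n_i$. Then $c(n)\to0$, and every sequence in the list has $\liminf_n\pi_n(T)/c(n)=0$.

Let $\Delta_n$ be the finite set of distributions on $2^n$ whose values are multiples of $4^{-n}$, and put
\[
Q=\prod_n\{\pi\in\Delta_n:\pi(T)\ge c(n)\}.
\]
Coding the members of $\Delta_n$ by strings of a common length, we regard $Q$ as a nonempty closed subset of $2^\omega$. An $l$-enumeration of its tree yields, for each $n$, at most $l$ members of $\Delta_n$ whose average $\pi_n$ has $\pi_n(T)\ge c(n)/l$. So $Z$ computes no bounded enumeration of this tree.

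Take $H$ as in Theorem \ref{th-liu}. Then $Z\oplus H$ computes no member of $Q$. But any sampler becomes a member of $Q$ once its terms are rounded into $\Delta_n$ and finitely many are changed. Hence $Z\oplus H$ is weak.
\end{proof}

\begin{definition}
A set $X$ is \emph{good} if $\inf_n\mu_n(X)>0$ for some block sequence computable in a weak set. A \emph{good condition} is a Mathias condition $(\sigma,X)$ with $X$ good.
\end{definition}

Good sets are infinite, and remain good when finitely many elements are removed. If a good set is covered by finitely many sets, then one of them is good: color each block by a set that is densest in it, and apply Lemma \ref{lem-pigeon}. This use of a pigeonhole theorem on the indices follows \cite{HLL}.

\section{Frame of the proof}\label{sec-frame}

A condition \emph{forces} a requirement if every infinite set satisfying the condition meets the requirement. We need three lemmas.

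\begin{lemma}\label{lem-random}
Under the hypotheses of Theorem \ref{th-random}, for all $\Psi$ and $u$, every bushy condition has an extension forcing that $\Psi^G$ is not a solution of $P^u$.
\end{lemma}

\begin{lemma}\label{lem-dense}
For every $\{0,1\}$-valued $\Psi$ and every $d$, every large condition has a large extension forcing that $\Psi^G$ either is not total or has an initial segment $w$ with $K(w)<|w|-d$.
\end{lemma}

\begin{lemma}\label{lem-tree}
For all $\Psi$ and $l$, every good condition has a good extension forcing that $\Psi^G$ is not an $l$-enumeration of $T$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{th-random} and \ref{th-dense}, and of (3)$\Rightarrow$(1) in Theorem \ref{th-tree}]
For Theorem \ref{th-random} start with $(\emptyset,\emptyset)$. For the other two start with $(\emptyset,A)$, where $A$ has positive lower density. This is a large condition, and it is good if $T$ has no computable sampler.

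Any condition can be extended so as to add an element to $\sigma$; for bushy conditions this follows from (B2), as $A$ is infinite. Build a descending sequence of conditions by alternating such steps with applications of the relevant lemma to all the requirements. The union $G$ of the stems is an infinite subset of $A$.

The set $G$ satisfies every condition in the sequence. For bushy conditions, note that if an initial segment of $G$ were in some $\mc B$, then a later stem would be in its own family, which would not be small above it. So $G$ meets every requirement. In the case of Theorem \ref{th-dense}, the Levin--Schnorr theorem then shows that no $\Psi^G$ is 1-random.
\end{proof}

\begin{proof}[Proof of the rest of Theorem \ref{th-tree}]
The implication (2)$\Rightarrow$(3) is trivial. Assume (1), and let $d_n$ be a common denominator for the values of $\pi_n$. Divide $\omega$ into consecutive intervals $J_i$ of length $d_{n(i)}$, where $n(i)$ is computable and tends to infinity so slowly that $|J_i|/\min J_i\to0$. Label the points of $J_i$ computably by strings of length $n(i)$, in the proportions given by $\pi_{n(i)}$.

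The set of points whose label is in $T$ has lower density at least $\liminf_n\pi_n(T)$. Each of its infinite subsets computes arbitrarily long members of $T$, and hence a $1$-enumeration of $T$.
\end{proof}

\section{Proof of Lemma \ref{lem-random}}\label{sec-random}

Fix $(\sigma,\mc B)$, write $P=P^u$, and choose $k$ such that $\mc B$ is not $k$-big above $\sigma$. Let
\[
\mc C_n=\{\rho:\Psi^\rho(n){\downarrow}\in P_n\}.
\]

\emph{Case 1. Some $\mc C_n$ is small above $\sigma$.} By (B1), $(\sigma,\mc B\cup\mc C_n)$ is a condition, and it forces the requirement.

\emph{Case 2. No $\mc C_n$ is small above $\sigma$.} Each $P_n$ is then nonempty. Since $P_n$ is finite, (B1) gives a value $v$ such that $\{\rho:\Psi^\rho(n){\downarrow}=v\}$ is $8(k+n)$-big above $\sigma$. By searching, we compute from $n$ some value $v_n$ with this property, together with a witnessing tree $U_n$. The search does not refer to $P$. As $P$ has no computable solution, the set $M=\{n:v_n\notin P_n\}$ is infinite.

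Let $\mc V_n$ be the clopen class of those $X$ for which some inner node $\rho$ of $U_n$ has fewer than $k\cdot\#\rho$ children $\rho\cup\{x\}\in U_n$ with $x\in X$. An inner node $\rho$ has $N\ge8(k+n)\cdot\#\rho$ children. By Hoeffding's inequality, the probability that fewer than $N/4$ of their new elements lie in $X$ is at most $e^{-N/8}\le e^{-(n+1)\#\rho}$. Therefore $\mc V_n$ has measure at most
\[
\sum_{i\ge1}e^{-(n+1)i}\le2^{-n}.
\]

We claim that $A\notin\mc V_n$ for some $n\in M$. Under hypothesis (a), the classes $\bigcup_{n>i}\mc V_n$ form a Schnorr test, so $A$ lies in only finitely many $\mc V_n$. Under hypothesis (b), $M$ is c.e., so $\bigcap_{n\in M}\mc V_n$ is a null $\Pi^0_1$ class and does not contain $A$.

Fix such an $n$ and climb $U_n$ from the root. Suppose we are at an inner node $\rho\subseteq A$ above which $\mc B$ is not $k$-big. At least $k\cdot\#\rho$ of its children in $U_n$ are subsets of $A$, so by (B2) one of them again has both properties. We end at a leaf $\rho$ such that $(\rho,\mc B)$ is a condition. It forces $\Psi^G(n)=v_n\notin P_n$. \qed

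\section{Proof of Lemma \ref{lem-dense}}\label{sec-dense}

Fix a large condition $(\sigma,X)$, together with $\Psi$ and $d$. We may assume:
\begin{itemize}
\item[($*$)] For every finite $\rho\subseteq X$, every large $Y\subseteq X$ and every $m$, there is a finite $\tau\subseteq Y$ with $\rho<\tau$ and $|\Psi(\sigma\rho\tau)|\ge m$.
\end{itemize}
Otherwise $\sigma\rho$ and a tail of $Y$ form a large condition forcing that $\Psi^G$ is not total.

Say that a set $B>\sigma$ \emph{catches} a set $W$ of strings if $\Psi(\sigma\rho)$ extends a member of $W$ for some finite $\rho\subseteq B$. We want $X$ to catch a set of compressible strings. First we show, noneffectively, that there are sets of small weight which dense subsets of $X$ cannot all avoid. Then we compute such sets, and show that $X$ catches one of them, since otherwise its density could be increased.

Let $\delta^*$ be the supremum of the $\delta$ for which $X$ is $\delta$-large. Choose a positive rational $\delta<\delta^*$ such that
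\begin{equation}\label{eq-delta}
\delta+\theta>\delta^*,\qquad\text{where }\theta=\delta^2/2.
\end{equation}
Fix a computable block sequence $(I_n)$ and an effective ideal $\mc I$ over which $D=\{n:\mu_n(X)\ge\delta\}$ is generic. Write $\mc I=\bigcup_r\mc P_r$, where the $\mc P_r$ are increasing and uniformly $\Pi^0_1$.

Take $\mc U\ni D$ from Lemma \ref{lem-uf}, and put $\nu(B)=\lim_{n\to\mc U}\mu_n(B)$. This is a finitely additive probability measure on $\omega$. Every set $Y$ with $\nu(Y)>0$ is large, because $\{n:\mu_n(Y)\ge\nu(Y)/2\}\in\mc U$. So ($*$) applies to all subsets of $X$ of positive measure.

\begin{lemma}\label{lem-catch}
Let $0<p<1$. Let $\mc K$ be a compact class of $r$-tuples of subsets of $X$ such that every tuple in $\mc K$ has a member $B$ with $\nu(B)\ge\theta$. Then there is a finite set $W$ of weight at most $p$ such that every tuple in $\mc K$ has a member that catches $W$.
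\end{lemma}

\begin{proof}
The measure $\nu$ induces a regular Borel probability measure $\hat\nu$ on the space of ultrafilters on $\omega$, with $\hat\nu\{u:B\in u\}=\nu(B)$. Its support consists of the ultrafilters all of whose members have positive measure. Let $\Omega$ be the set of ultrafilters in the support that contain $X$. For $B\subseteq X$, the set $\Omega_B=\{u\in\Omega:B\in u\}$ has measure $\nu(B)$.

Let $\rho\subseteq X$ be finite, $u\in\Omega$ and $m\in\omega$. There is a string $w\in2^m$ such that every member of $u$ contains a finite $\tau>\rho$ for which $\Psi(\sigma\rho\tau)$ extends $w$. Otherwise we could intersect $X$ with one counterexample for each $w$, and contradict ($*$). Let the \emph{label} $z_m(\rho,u)$ be the least such $w$. The condition on $w$ is closed in $u$, so $z_m(\rho,\cdot)$ is a Borel function.

Put $q=p/(r+1)$. Choose $k$ with $(1-q/4)^k<\theta/2$, and then $j$ with $2^{-j}k/\theta\le q$. A \emph{fan} is a family of $k$ finite sets $\rho\subseteq X$ for which the strings $\Psi(\sigma\rho)$ have length at least $j$ and have pairwise distinct initial segments of length $j$. A set \emph{contains} a fan if it includes each of its members.

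\begin{claim}\label{cl-fan}
There is a finite set $W_0$ of weight at most $q$ such that every $B\subseteq X$ with $\nu(B)\ge\theta$ catches $W_0$ or contains a fan.
\end{claim}
\begin{proof}
Let $W_0$ consist of the $y\in2^j$ for which $\{u\in\Omega:z_j(\emptyset,u)=y\}$ has measure at least $\theta/k$. There are at most $k/\theta$ of them. For each $u\in\Omega_B$, the set $B$ includes some $\rho$ such that $\Psi(\sigma\rho)$ extends $z_j(\emptyset,u)$. If one of these labels is in $W_0$, then $B$ catches $W_0$. If not, there are at least $k$ different labels, and they give a fan.
\end{proof}

Let $\mc R$ be a finite collection of fans and $W$ a set of strings. Say that $B$ \emph{serves} $(\mc R,W)$ if for every $F\in\mc R$ there are $\rho\in F$ and a finite $\tau\subseteq B$, $\tau>\rho$, such that $\Psi(\sigma\rho\tau)$ extends a member of $W$.

\begin{claim}\label{cl-serve}
For every finite collection $\mc R$ of fans there is a finite set $W$ of weight at most $q$ such that every $B\subseteq X$ with $\nu(B)\ge\theta$ serves $(\mc R,W)$.
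\end{claim}
\begin{proof}
Let $R$ be the set of all members of fans in $\mc R$. Choose $\eta>0$ with $4k\eta|\mc R|/\theta^2<1/2$, and then $m\ge j$ with $|R|/\eta\le q2^m/2$. Let $W'$ consist of the $w\in2^m$ such that, for some $\rho\in R$, the set $\{u\in\Omega:z_m(\rho,u)=w\}$ has measure at least $\eta$. Then $|W'|\le q2^m/2$. Form $W''\subseteq2^m$ at random, including each string independently with probability $q/4$.

Fix $F\in\mc R$ and put $\Lambda(u)=\{z_m(\rho,u):\rho\in F\}$. The label $z_m(\rho,u)$ begins with $\Psi(\sigma\rho)\uhr j$, so labels belonging to different members of $F$ never coincide. In particular $|\Lambda(u)|=k$. Consider the random variable
\[
\xi_F=\hat\nu\{u\in\Omega:\Lambda(u)\cap(W'\cup W'')=\emptyset\}.
\]
Its mean is at most $(1-q/4)^k<\theta/2$. If $\Lambda(u)$ misses $W'$, then the set of $u'$ for which $\Lambda(u')$ meets $\Lambda(u)$ has measure at most $k\eta$. For every other $u'$, the events that $W''$ misses $\Lambda(u)$ and that it misses $\Lambda(u')$ are independent. So the variance of $\xi_F$ is at most $k\eta$, and Chebyshev's inequality gives $\Pr(\xi_F\ge\theta)\le4k\eta/\theta^2$.

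By Markov's inequality, $\Pr(|W''|>q2^m/2)\le1/2$. Hence some $W''$ has $|W''|\le q2^m/2$ and $\xi_F<\theta$ for all $F\in\mc R$. The set $W=W'\cup W''$ has weight at most $q$. If $\nu(B)\ge\theta$ and $F\in\mc R$, then $z_m(\rho,u)\in W$ for some $u\in\Omega_B$ and $\rho\in F$. The definition of the label gives the required $\tau\subseteq B$.
\end{proof}

It remains to make one member of each tuple both contain a fan and serve it. We define finite collections of fans $\mc R_1,\dots,\mc R_{r+1}$ in turn, and let $W_i$ be the set given by Claim \ref{cl-serve} for $\mc R_i$.

Suppose the collections before $\mc R_i$ have been defined. By the two claims, every tuple in $\mc K$ has a member that either catches $W_0$, or contains a fan and serves $(\mc R_h,W_h)$ for all $1\le h<i$. These are open conditions on the tuple. By compactness, finitely many fans suffice for the whole of $\mc K$. Let $\mc R_i$ consist of these.

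Put $W=W_0\cup\dots\cup W_r$, which has weight at most $p$. Consider a tuple in $\mc K$ no member of which catches $W_0$. For each $i\le r+1$ the construction selects one of its $r$ members, so the same member $B$ is selected for two indices $h<i$. Then $B$ contains a fan from $\mc R_h$ and serves $(\mc R_h,W_h)$. Thus $B$ catches $W_h$.
\end{proof}

We now extract from Lemma \ref{lem-catch} a finite object that can be found without knowing $X$.

\begin{definition}
Let $r\ge1$. An \emph{$r$-plan} consists of a finite set $N\subseteq\omega$, sets $H_n\subseteq I_n$ with $\mu_n(H_n)\ge\delta$ for $n\in N$, and a finite set $W$ of weight at most $2^{-r}$, with the following property. Suppose that $Y\in\mc P_r$, that $B_1,\dots,B_r>\sigma$, and that for each $n\in N\setminus Y$ there is an $i$ with $\mu_n(B_i\cap H_n)\ge\theta$. Then some $B_i$ catches $W$.
\end{definition}

The counterexamples $(Y,B_1,\dots,B_r)$ form a $\Pi^0_1$ class. So being an $r$-plan is a $\Sigma^0_1$ property, uniformly in $r$.

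\begin{lemma}\label{lem-plan}
For all $r\ge1$ and all $t$ there is an $r$-plan with $N\subseteq(t,\infty)$.
\end{lemma}
\begin{proof}
Let $\mc K_s$ be the class of $r$-tuples of subsets $B_i$ of $X$ for which there is $Y\in\mc P_r$ such that each $n\in(D\cap(t,s])\setminus Y$ has $\mu_n(B_i)\ge\theta$ for some $i$. These classes are compact and decreasing. Put $\mc K=\bigcap_s\mc K_s$.

For a tuple in $\mc K$, compactness of $\mc P_r$ gives one $Y$ that works for all $s$. Since $(D\cap(t,\infty))\setminus Y\in\mc U$, some $i$ has $\{n:\mu_n(B_i)\ge\theta\}\in\mc U$, and so $\nu(B_i)\ge\theta$. Let $W$ be given by Lemma \ref{lem-catch} with $p=2^{-r}$.

The tuples with a member catching $W$ form an open class containing $\mc K$, and hence containing some $\mc K_s$. Take $N=D\cap(t,s]$ and $H_n=X\cap I_n$. This is an $r$-plan: if $B_1,\dots,B_r$ satisfy the hypothesis in the definition, then $(B_1\cap X,\dots,B_r\cap X)\in\mc K_s$.
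\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-dense}]
For $r=1,2,\dots$ in turn, search for an $r$-plan $(N_r,(H_n)_{n\in N_r},W_r)$ such that $N_r$ lies above $r$ and above all the earlier $N_{r'}$. By Lemma \ref{lem-plan} every search succeeds. So $N=\bigcup_rN_r$, the sequence $(H_n)_{n\in N}$ and the sequence $(W_r)$ are computable.

Since $\sum_r\sum_{w\in W_r}2^{r/2-|w|}<\infty$, the Kraft--Chaitin theorem gives $K(w)\le|w|-r/2+O(1)$ for $w\in W_r$. Choose $r_0$ such that $K(w)<|w|-d$ whenever $w\in W_r$ and $r\ge r_0$. If $X$ catches such a $W_r$, through a finite set $\rho$, then $\sigma\rho$ and a tail of $X$ form the required extension.

Suppose that $X$ catches no $W_r$ with $r\ge r_0$. Let $\mc Q$ be the $\Pi^0_1$ class of sets $E$ for which there is a set $B>\sigma$ that catches no $W_r$ with $r\ge r_0$ and has $\mu_n(B\cap H_n)\ge\theta$ for all $n\in E\cap N$. Taking $B=X$, we see that
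\[
E_0=\{n:n\notin N\text{ or }\mu_n(X\cap H_n)\ge\theta\}\in\mc Q.
\]
Let $\mc J$ consist of the sets covered by one member of $\mc I$ and finitely many members of $\mc Q$. This class is $\Sigma^0_2$. It does not contain $\omega$. Otherwise, repeating sets if necessary, we would have $\omega=Y\cup E_1\cup\dots\cup E_r$ with $r\ge r_0$, $Y\in\mc P_r$ and $E_i\in\mc Q$, and the witnesses for the $E_i$ would contradict the $r$-plan.

So $\mc J$ is an effective ideal extending $\mc I$ and containing $E_0$. As $D$ is generic over $\mc I$, the set $D\setminus E_0$ is generic over $\mc J$.

Define a computable block sequence by $I_n'=I_n\setminus H_n$ if $n\in N$ and this set is nonempty, and $I'_n=I_n$ otherwise. For $n\in D\setminus E_0$ we have $\mu_n(X\setminus H_n)>\delta-\theta$ and $\mu_n(I_n\setminus H_n)\le1-\delta$. Using $\delta^2=2\theta$, we get
\[
\frac{|X\cap I_n'|}{|I_n'|}>\frac{\delta-\theta}{1-\delta}\ge\delta+\theta .
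\]
Thus $X$ is $(\delta+\theta)$-large, contrary to \eqref{eq-delta}.
\end{proof}

\section{Proof of Lemma \ref{lem-tree}}\label{sec-tree}

Fix a good condition $(\sigma,X)$, together with $\Psi$ and $l$. An \emph{answer at $m$} is a nonempty subset of $2^m$ of size at most $l$. It is \emph{correct} if it meets $T$. We treat any other output of $\Psi$ on input $m$ as divergence. For $B>\sigma$ put
\[
\Ans_m(B)=\{\Psi^{\sigma\tau}(m):\tau\subseteq B\text{ is finite and }\Psi^{\sigma\tau}(m){\downarrow}\}.
\]

\emph{Case 1. Some $\Ans_m(X)$ contains an incorrect answer.} Extend $\sigma$ so as to produce that answer, and pass to a tail of $X$.

\emph{Case 2. $\Ans_m(Y)=\emptyset$ for some $m$ and some good $Y\subseteq X$.} Then $(\sigma,Y)$ forces $\Psi^G(m){\uparrow}$.

We assume that neither case holds and derive a contradiction. As in \cite{HLL}, we accumulate sets on which $\Psi$ diverges until there is no room left. Each new set is obtained by intersecting witnesses, as in Liu's operation Cross \cite{Liu}; here the minimax theorem selects the intersections.

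Call $E$ \emph{stalled}, of \emph{type} $(m_1,\dots,m_k)$, if $E=E_1\cup\dots\cup E_k$ with $E_i>\sigma$ and $\Ans_{m_i}(E_i)=\emptyset$ for each $i$. We allow $k=0$. Finite unions of stalled sets are stalled, and the stalled sets of a given type form a $\Pi^0_1$ class. Since Case 2 fails, $X\cap E$ is not good for any stalled $E$.

Fix a rational $\delta>0$ and a block sequence, computable in a weak set, such that $\mu_n(X)\ge\delta$ for all $n$.

\begin{claim}\label{cl-stall}
Suppose that $\gamma$ is rational and some stalled set $E$ has $\mu_n(E)\ge\gamma$ for all $n$. Then there are a subsequence of the blocks, computable in a weak set, and a stalled set whose density in each of these blocks is at least $\gamma+\delta/4$.
\end{claim}
\begin{proof}
Color $n$ according to whether $\mu_n(X\cap E)\ge\delta/2$. By Lemma \ref{lem-pigeon}, pass to a monochromatic subsequence computable in a weak set $Z$, and renumber it. As $X\cap E$ is not good, we now have $\mu_n(X\setminus E)\ge\delta/2$ for all $n$.

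Let $\mc V_m$ be the family of sets $V$ of answers at $m$ for which there are a stalled set $E_V$, of the same type as $E$, and a set $B_V>\sigma$ such that
\[
B_V\cap E_V=\emptyset,\qquad\Ans_m(B_V)\subseteq V,\qquad\forall n\ \big(\mu_n(E_V)\ge\gamma\text{ and }\mu_n(B_V)\ge\delta/2\big).
\]
The finite families $\mc V_m$ are uniformly co-c.e.\ in $Z$. Since Case 1 fails, the sets $E$ and $X\setminus E$ witness that the set of correct answers at $m$ belongs to $\mc V_m$.

Suppose that for every $m$ there is a distribution on the answers at $m$ giving probability greater than $\delta/4$ to each $V\in\mc V_m$. Then $Z$ can find a rational such distribution, by enumerating the complement of $\mc V_m$ until one works for all the remaining $V$. Drawing an answer from it, and then a uniformly random member of that answer, gives a member of $T$ with probability at least $\delta/(4l)$. This is a $Z$-computable sampler, which is impossible.

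So for some $m$ there is no such distribution. By the minimax theorem there is a distribution $\lambda$ on $\mc V_m$ such that
\begin{equation}\label{eq-minimax}
\lambda\{V:a\in V\}\le\delta/4\qquad\text{for every answer $a$ at $m$.}
\end{equation}
Fix witnesses $E_V,B_V$ for each $V\in\mc V_m$, and put
\[
Y=\big\{x:\lambda\{V:x\in B_V\}>\delta/4\big\}.
\]
Then $Y$ is the union of the finitely many sets $\bigcap_{V\in\mc A}B_V$ with $\lambda(\mc A)>\delta/4$. An answer at $m$ produced inside such an intersection would belong to every $V\in\mc A$, contrary to \eqref{eq-minimax}. So $Y$ is stalled, and hence so is $E^*=Y\cup\bigcup_VE_V$.

Fix $n$. The definition of $Y$ gives $\sum_V\lambda(V)\,\mu_n(B_V\setminus Y)\le\delta/4$. Therefore some $V$ has $\mu_n(B_V\cap Y)\ge\delta/4$. As $B_V$ is disjoint from $E_V$,
\[
\mu_n(E^*)\ge\mu_n(E_V)+\mu_n(B_V\cap Y)\ge\gamma+\delta/4.\qedhere
\]
\end{proof}

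Start with $E=\emptyset$ and $\gamma=0$, and apply Claim \ref{cl-stall} more than $4/\delta$ times. We obtain a set of density greater than $1$ in some block. This contradiction proves Lemma \ref{lem-tree}. \qed

\medskip
Theorem \ref{th-dense} and Corollary \ref{cor-half} leave a gap. In Claim \ref{cl-serve} the length $m$ is chosen after the weight $q$, and may be far larger than $\log(1/q)$. So our proof gives unbounded randomness deficiency, but no bound below $1$ on dimension. Miller \cite{Mil} showed that a set of dimension $1/2$ need not compute any set of larger dimension, which suggests the following.

\begin{question}\label{question}
Does every set of positive lower density have an infinite subset that computes no set of effective Hausdorff dimension greater than $1/2$?
\end{question}

\begin{thebibliography}{9}

\bibitem{AKLS}
K. Ambos-Spies, B. Kjos-Hanssen, S. Lempp, and T. A. Slaman, \emph{Comparing DNR and WWKL}, J. Symbolic Logic \textbf{69} (2004), 1089--1104.

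\bibitem{DH}
R. G. Downey and D. R. Hirschfeldt, \emph{Algorithmic randomness and complexity}, Springer, New York, 2010.

\bibitem{HLL}
M. Harrison-Trainor, L. Liu, and P. Lutz, \emph{Coding information into all infinite subsets of a dense set}, arXiv:2306.01226.

\bibitem{K}
B. Kjos-Hanssen, \emph{A strong law of computationally weak subsets}, J. Math. Log. \textbf{11} (2011), 1--10.

\bibitem{KL}
B. Kjos-Hanssen and L. Liu, \emph{Extracting randomness within a subset is hard}, arXiv:1602.03690.

\bibitem{Liu}
L. Liu, \emph{Cone avoiding closed sets}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1609--1630.

\bibitem{Mil}
J. S. Miller, \emph{Extracting information is hard: a Turing degree of non-integral effective Hausdorff dimension}, Adv. Math. \textbf{226} (2011), 373--384.

\bibitem{MP}
B. Monin and L. Patey, \emph{Partition genericity and pigeonhole basis theorems}, arXiv:2204.02705.

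\end{thebibliography}

\end{document}
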